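\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\qb}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}_q}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}

\begin{document}
\sloppy

\title{Cyclotomic Expansions and Radial Limits for All Torus Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the cyclotomic expansion, the duality and the Hecke-type formula
of Hikami and Lovejoy from the torus knots $(2,2t+1)$ to all torus knots.
We determine the modular transformation law of the resulting $U$-functions
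inside the unit disc. It shows that the duality is an identity of radial
limits: at every root of unity, $U(x;q)$ tends to the sum of its defining
series for every complex $x$ at which that series converges.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

A quantum modular form in the sense of Zagier~\cite{Zag10} lives on the
roots of unity and need not be defined anywhere else. The prototype is the
Kontsevich--Zagier series $F(q)=\sum_{n\geq0}(q)_n$ of~\cite{Zag01}. Here
and below
\[
  (a)_n=(a;q)_n:=\prod_{j=0}^{n-1}(1-aq^j),
  \qquad
  \qb{m}{n}:=\frac{(q^{m-n+1})_n}{(q)_n},
\]
and the latter is a Laurent polynomial in $q$ for every $m\in\Z$. Bryson,
Ono, Pitman and Rhoades~\cite{BOPR} found a partner for $F$ which converges
in the unit disc, namely the generating function for strongly unimodal
sequences. Hikami and Lovejoy~\cite{HL} recognized this partner as Habiro's
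cyclotomic expansion~\cite{Hab08} for the left-handed trefoil. From the
left-handed torus knots $T^*_{(2,2t+1)}$ they obtained series $U_t(x;q)$
with
\begin{equation}\label{HLdual}
  F_t(\zeta^{-1})=U_t(-1;\zeta)
\end{equation}
at roots of unity $\zeta$, where $F_t$ is Hikami's generalization of $F$.
They also gave vector-valued versions $U_t^{(m)}$ and Hecke-type formulae.

Three questions arise. The first concerns the other torus knots. On the side
of $F$ much is known~\cite{HK,BBM}, and Chicharro Gordo~\cite{CG} has
recently proved the strange identity for every torus knot. His argument
avoids computing the cyclotomic coefficients, for which a formula was
requested in~\cite[Section~4]{BBM} already for $T_{(3,2^t)}$. The second
question, raised in~\cite{HL}, is how the $U$-functions transform for
generic~$q$. For the trefoil see~\cite{BOPR,ARZ}. Mortenson and
Zwegers~\cite{MZ} proved that $U_t^{(m)}$ is mixed mock modular by writing
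it in terms of Appell functions and theta functions. The third question is
analytic. Both sides of~\eqref{HLdual} are terminating sums, and the
identity does not say that they are limits of the holomorphic function
$U_t(-1;q)$. We answer all three questions for all torus knots.

Fix coprime integers $s,t\geq2$ and put $p=st$. We write
$\e(w)=\E^{2\pi\I w}$, $q^w=\e(w\tau)$, $x^w=\e(wz)$ and $v=\im\tau>0$. For
$0<a<s$ and $0<b<t$ we use the periodic function of the Virasoro minimal
model, as in~\cite{HK},
\[
  \chi(k)=\chi^{(a,b)}(k):=
  \begin{cases}
    1,&\text{when $k\equiv\pm(at-bs)\pmod{2p}$},\\
    -1,&\text{when $k\equiv\pm(at+bs)\pmod{2p}$},\\
    0,&\text{otherwise}.
  \end{cases}
\]
It vanishes on the multiples of $s$ and of $t$. In $(0,p)$ it is supported
on two points $k_+<k_-$, with $\chi(k_\pm)=\pm1$. Let $\epsilon\in\{1,2\}$
have the parity of $k_\pm$, and put
$\delta=\frac{k_++\epsilon}{2}-\frac{k_+^2}{4p}$.

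\begin{definition}
Let $C_n(q)=C_n^{(a,b)}(q)$ be determined by the equations, for $\ell\geq1$,
\begin{equation}\label{defJ}
  J_\ell(q):=\frac{q^{-\delta}}{q^{-\epsilon\ell/2}-q^{\epsilon\ell/2}}
  \sum_{0<k<p\ell}\chi(k)\,q^{\frac{k\ell}{2}-\frac{k^2}{4p}}
  =\sum_{n=0}^{\ell-1}C_n(q)\,(q^{1+\ell})_n(q^{1-\ell})_n .
\end{equation}
The $U$-function with label $(a,b)$ is
\begin{equation}\label{defU}
  U(x;q)=U_{s,t}^{(a,b)}(x;q):=\sum_{n=0}^\infty C_n(q)\,(-xq)_n(-x^{-1}q)_n .
\end{equation}
\end{definition}

The series converges for $0<|q|<1$ and all $x\neq0$. For the label $(s-1,1)$
the function $J_\ell$ is the colored Jones polynomial
$J_\ell(T^*_{(s,t)};q)$, and we then write $U_{s,t}$. The functions
of~\cite{HL} are $U_t^{(m)}=q^{1-m}U_{2,2t+1}^{(1,m)}$.

To describe the other side, take an array $d=(d_{r,i})$ of nonnegative
integers, where $r\in\Z/t\Z$ and $1\leq i\leq s$, and put
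\begin{equation}\label{mj}
  m_{r,i}=\sum_{h>i}d_{r,h},\qquad
  j_{r,i}=\sum_{h>i}d_{r+i-h,h},\qquad
  |d|=\max_r m_{r,0}.
\end{equation}
All sums over $d$ are restricted by $m_{0,0}=0$ and $m_{r,0}=j_{r,0}$ for
all $r$.

\begin{definition}
We set $F_{s,t}(q):=\sum_d W_d(1;q)$, where
\[
  W_d(x;q):=(xq)^{\frac{(s-1)(t-1)}{2}}
  \prod_{i=1}^{s-1}\Biggl(q^{-j_{0,i}}\prod_{r\in\Z/t\Z}
  (xq^{1+j_{r,i}})^{m_{r,i}}\,(xq^{1+j_{r,i}};q)_{d_{r,i}}
  \qb{m_{r,i-1}}{m_{r,i}}\Biggr).
\]
\end{definition}

We shall see that $(q)_{|d|}$ divides $W_d(1;q)$, so that $F_{s,t}$ has a
value and a formal Taylor series at each root of unity. For instance
$F_{3,2}(q)=qF(q)$. We begin with the extension of~\eqref{HLdual}.

\begin{theorem}\label{thm:dual}
For every root of unity $\zeta$,
\[
  F_{s,t}(\zeta^{-1})=U_{s,t}(-1;\zeta)
  =\lim_{v\to0^+}U_{s,t}(-1;\zeta\E^{-2\pi v}).
\]
Moreover, the Taylor series of $F_{s,t}(q^{-1})$ at $\zeta$ is the radial
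asymptotic expansion of $U_{s,t}(-1;q)$.
\end{theorem}

The limit comes from the case $x=1$ of our main result, which holds for all
labels. For $\alpha\in\mathbb Q$ let $\Theta_\alpha(z)$ be the rational
function of $x^{1/2}$ given for $\im z>0$ by
\[
  \Theta_\alpha(z):=\sum_{k>0}\chi(k)\,\e\Bigl(-\frac{\alpha k^2}{4p}\Bigr)x^{k/2}.
\]

\begin{theorem}\label{thm:radial}
For every label, $C_n(q)\in\Z[q,q^{-1}]$. Let $\zeta=\e(\alpha)$ be a root
of unity of order $N$.
\begin{enumerate}
\item[(i)] There is a number $\sigma\in[\frac1p,\frac12)$, given
by~\eqref{sigma}, such that the series $U(-x;\zeta)$ converges if and only
if $|\sin\pi Nz|<\sin\pi\sigma$.
\item[(ii)] Whenever this series converges,
\[
  \lim_{v\to0^+}U(-x;\zeta\E^{-2\pi v})=U(-x;\zeta).
\]
Locally uniformly in the same domain, for $\tau=\alpha+\I v$ and $v\to0^+$,
\begin{equation}\label{asymp}
  (x^{-\epsilon/2}-x^{\epsilon/2})\,q^\delta\,U(-x;q)\sim
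  \sum_{j=0}^\infty\frac1{j!}\Bigl(-\frac{v}{2\pi p}\Bigr)^j
  \Theta_\alpha^{(2j)}(z).
\end{equation}
\item[(iii)] If $\zeta=1$ then $\sigma=1/p$. If $|x|=1$ and the series
$U(-x;1)$ diverges, then $U(-x;q)\to+\infty$ as $q\to1^-$.
\end{enumerate}
\end{theorem}

Next we give the cyclotomic coefficients of every torus knot by a formula
whose terms are all Laurent polynomials. Let $\mathcal L_n$ be the
$\Z[q^{\pm1}]$-linear map with
\[
  \mathcal L_n(x^w)=(-1)^nq^{\binom n2+nw}\qb{w-(p-1)n}{2n}.
\]

\begin{theorem}\label{thm:coeff}
For the label $(s-1,1)$ and $n\geq1$,
\[
  C_{n-1}(q)=\mathcal L_n\Biggl((1-x)\sum_{|d|<3n}W_d(x;q^{-1})
  -\sum_{0<k<2pn}\chi(k)\,q^{-\delta-\frac{k^2}{4p}}x^{\frac{k+1}2}\Biggr).
\]
\end{theorem}

If the Pochhammer symbols in $W_d$ are expanded by the $q$-binomial theorem,
this becomes a $q$-hypergeometric expression in which the number of
summations depends only on $s$ and $t$. Unlike the formula of~\cite{HL} for
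$s=2$, it involves signs. The Hecke-type formula extends as follows.

\begin{theorem}\label{thm:Hecke}
For every label,
\[
  U(-x;q)=-\frac{q^{-\delta}(xq)_\infty(q/x)_\infty}
  {(1+x^{-1})^{\epsilon-1}(q)_\infty^2}
  \Biggl(\sum_{0<k<p\ell}-\sum_{p\ell<k<0}\Biggr)
  \frac{(-1)^\ell\chi(k)\,q^{\frac{\ell(\ell+k+\epsilon-1)}2-\frac{k^2}{4p}}}
  {1-xq^\ell},
\]
where both sums run over pairs of integers $(k,\ell)$.
\end{theorem}

For the transformation law we need, with
$E(w)=2\int_0^w\E^{-\pi u^2}du$ and $\sgn0=0$,
\begin{align*}
  \theta_{m,k}(z;\tau)&:=\sum_{r\equiv k\ (2m)}q^{\frac{r^2}{4m}}x^{r/2},\\
  R_{m,k}(z;\tau)&:=\frac12\sum_{r\equiv k\ (2m)}
  \Bigl\{\sgn r-E\Bigl(\bigl(r+\tfrac{m\im z}{v}\bigr)\sqrt{v/m}\Bigr)\Bigr\}
  q^{-\frac{r^2}{4m}}x^{-r/2},\\
  \vartheta(z;\tau)&:=\theta_{2,1}-\theta_{2,-1}
  =q^{1/8}(x^{1/2}-x^{-1/2})(q)_\infty(xq)_\infty(q/x)_\infty .
\end{align*}
Put $P=p+2$. The string functions $c_{l,k}(\tau)$ of
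$\widehat{\mathfrak{sl}}_2$ at level $p$ (see~\cite{KP}; our $l$ is the
highest weight plus one) are defined by
\begin{equation}\label{string}
  \theta_{P,l}-\theta_{P,-l}=\vartheta\sum_{k\bmod2p}c_{l,k}\,\theta_{p,k}.
\end{equation}

\begin{theorem}\label{thm:modular}
The functions
\begin{multline*}
  \widehat U^{(a,b)}(z;\tau):=(x^{-\epsilon/2}-x^{\epsilon/2})\,q^\delta\,
  U_{s,t}^{(a,b)}(-x;q)\\
  +\sum_{k\bmod2p}\chi(k)R_{p,k}(z;\tau)
  -\vartheta(z;\tau)\sum_{l\bmod2P}(c_{l,k_+}-c_{l,k_-})R_{P,l}(z;\tau)
\end{multline*}
transform as a vector-valued Jacobi form of weight $1/2$ and index $-p/4$
on $SL_2(\Z)$. Explicitly,
\begin{align*}
  \widehat U^{(a,b)}(z+1;\tau)&=(-1)^\epsilon\,\widehat U^{(a,b)}(z;\tau),\\
  \widehat U^{(a,b)}(z+\tau;\tau)&=-q^{p/4}x^{p/2}\,\widehat U^{(s-a,b)}(z;\tau),\\
  \widehat U^{(a,b)}(z;\tau+1)&=\e(-k_+^2/4p)\,\widehat U^{(a,b)}(z;\tau),\\
  \widehat U^{(a,b)}\Bigl(\frac z\tau;-\frac1\tau\Bigr)
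  &=\I\sqrt{-\I\tau}\;\e\Bigl(-\frac{pz^2}{4\tau}\Bigr)
  \sum_{a'=1}^{s-1}\sum_{b'=1}^{t-1}S_{a,b}^{a',b'}\,\widehat U^{(a',b')}(z;\tau),
\end{align*}
where
$S_{a,b}^{a',b'}=\sqrt{2/p}\,(-1)^{ab'+a'b+1}
\sin\frac{\pi aa't}{s}\sin\frac{\pi bb's}{t}$.
\end{theorem}

Section~2 collects the consequences of Bailey inversion. Section~3 treats
the colored Jones polynomial and proves Theorem~\ref{thm:coeff}. In
Section~4 we prove Theorem~\ref{thm:Hecke} and obtain the Hecke-type sums as
theta coefficients of a combination of Appell functions. This gives
Theorem~\ref{thm:modular} in Section~5, and Theorems~\ref{thm:radial}
and~\ref{thm:dual} in Section~6. Two open problems and an example follow.

\section{Bailey Pairs and the Cyclotomic Expansion}

For $0<k<p$ and $\ell\geq0$ put
\begin{equation}\label{defG}
  G_\ell(k):=\sum_{\substack{0<r<2p\ell\\ r\equiv k\ (2p)}}
  q^{\frac{r(2p\ell-r)}{4p}},\qquad G_{-\ell}(k):=-G_\ell(k),
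\end{equation}
and let $H_\ell:=G_\ell(k_+)-G_\ell(k_-)$ for $\ell\in\Z$. Replacing $r$ by
$2p\ell-r$ when $r>p\ell$, we see that for $\ell\geq1$
\begin{equation}\label{HJ}
  H_\ell=\sum_{0<k<p\ell}\chi(k)\,q^{\frac{k\ell}2-\frac{k^2}{4p}}
  =q^\delta(q^{-\epsilon\ell/2}-q^{\epsilon\ell/2})\,J_\ell .
\end{equation}
As explained in~\cite[Section~2]{HL}, an expansion of the
form~\eqref{defJ} amounts to a Bailey pair relative to $q^2$, and its
inverse is
\[
  C_{n-1}=-q^n\sum_{\ell=1}^n
  \frac{(1-q^\ell)(1-q^{2\ell})}{(q)_{n-\ell}(q)_{n+\ell}}
  (-1)^\ell q^{\ell(\ell-3)/2}J_\ell .
\]
With $\epsilon'=3-\epsilon$ this reads
\begin{equation}\label{inverse}
  C_{n-1}=q^{n-\delta}\sum_{\ell=1}^nB_{n,\ell}H_\ell,\qquad
  B_{n,\ell}:=\frac{(-1)^\ell q^{\ell^2/2}
  (q^{\epsilon'\ell/2}-q^{-\epsilon'\ell/2})}{(q)_{n-\ell}(q)_{n+\ell}} .
\end{equation}
Since $|H_\ell|\leq2|\ell|$, we have $C_n=O(|q|^n)$ locally uniformly in
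$0<|q|<1$. Thus~\eqref{defU} converges to an entire function of $x+x^{-1}$.

On the support of $\chi$ we have $k\equiv\epsilon\pmod2$ and
$k^2\equiv k_+^2\pmod{4p}$. Hence $\delta+k^2/4p\in\Z$ there, and
$(1-q^{\epsilon\ell})J_\ell\in\Z[q^{\pm1}]$. It follows that $C_n$ is an
element of $\Z[q^{\pm1}]$ divided by a product of cyclotomic polynomials.
The denominator will be removed in Section~6.

We shall also use the finite form of the triple product identity,
\begin{equation}\label{finiteJTP}
  \sum_{\ell=-n}^n\frac{(-1)^\ell q^{\ell^2/2}w^\ell}{(q)_{n-\ell}(q)_{n+\ell}}
  =\frac{(q^{1/2}w)_n(q^{1/2}/w)_n}{(q)_{2n}} .
\end{equation}

\section{The Colored Jones Polynomial for General Torus Knots}

We keep the conventions of~\cite{HL}: the unknot has $J_N=1$, the mirror
image satisfies $J_N(K^*;q)=J_N(K;q^{-1})$, and by~\cite{Mor,RJ}
\[
  J_N(T^*_{(s,t)};q)=\frac{q^{p(N^2-1)/4}}{q^{-N/2}-q^{N/2}}
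  \sum_{j=-\frac{N-1}2}^{\frac{N-1}2}q^{-pj^2}
  \bigl(q^{(s+t)j-\frac12}-q^{(s-t)j+\frac12}\bigr).
\]
The label $(s-1,1)$ has $k_+=p-s-t$, $\epsilon=1$ and
$\delta=\frac p4-\frac{s^2+t^2}{4p}$. The substitution $r=pN+2pj-s\mp t$
in~\eqref{defG} shows that $J_N=J_N(T^*_{(s,t)};q)$ for this label.
Similarly, for the knot $T_{(2,2t+1)}$ and the label $(1,m)$, the
substitution $k\mapsto p\ell-k$ in~\eqref{defJ} shows that $q^{1-m}J_\ell$
is the function $J_\ell^{(t,m)}$ of~\cite[Section~5]{HL}.

A second expression comes from the $R$-matrix. The idea of indexing its
states by flows is that of Garoufalidis and Loebl~\cite{GL}.

\begin{prop}\label{prop:state}
The polynomial $W_d(x;q)$ is divisible by $(xq)_{|d|}$. For $L\geq N\geq1$,
\begin{equation}\label{state}
  J_N(T_{(s,t)};q)=\sum_{|d|<L}W_d(q^{-N};q).
\end{equation}
\end{prop}

\begin{proof}
We use the standard state sum in the normalization
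of~\cite{Park20}; see also~\cite[Section~2]{Park21}. Put $y=q^{1-N}$. The
segments of a closed braid carry labels in $\{0,\dots,N-1\}$. The leftmost
closing strand is cut open and has label $0$. Each other closing strand,
with label $j$, has weight $y^{-1/2}q^{-j}$. A positive crossing with
incoming labels $(m,j)$ has outgoing labels $(j+m-m',m')$ with
$0\leq m'\leq m$, and weight
\[
  y^{(j+m'+1)/2}\,q^{jm'}\qb{m}{m'}(yq^j)_{m-m'} .
\]

Apply this to $(\sigma_1\cdots\sigma_{s-1})^t$. Let
$j_{r,0},\dots,j_{r,s-1}$ be the labels entering the $r$th factor. Its $i$th
crossing takes $(m_{r,i-1},j_{r,i})$ to $(j_{r+1,i-1},m_{r,i})$, where
$m_{r,0}=j_{r,0}$ and $j_{r+1,s-1}=m_{r,s-1}$. Put $m_{r,s}=j_{r,s}=0$ and
$d_{r,i}=m_{r,i-1}-m_{r,i}$. Then $j_{r+1,i-1}=j_{r,i}+d_{r,i}$, which
gives~\eqref{mj}. Since $\sum_rj_{r,i}=\sum_rm_{r,i}$, the product of all
weights is $W_d(q^{-N};q)$. The largest label is $|d|$, so~\eqref{state}
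holds for $L=N$.

Now take any $d$ and travel along the knot from the cut. The label starts
at $0$ and reaches $|d|$. Each increase from $j$ to $j+h$ contributes a
factor $(xq^{1+j})_h$ to $W_d(x;q)$. This proves the divisibility, and so
the terms of~\eqref{state} with $|d|\geq N$ vanish.
\end{proof}

Formula~\eqref{inverse} is symmetric under $\ell\mapsto-\ell$,
whereas~\eqref{state} is valid only for positive colors. We pass from one to
the other by shifting the color.

\begin{proof}[Proof of Theorem~\ref{thm:coeff}]
Let $g(x)=\sum_wg_wx^w$ be the polynomial to which $\mathcal L_n$ is
applied. Let $|\ell|\leq n$ and $N=\ell+2n$. By~\eqref{state}
and~\eqref{HJ},
\[
  q^{\delta-N/2}g(q^N)
  =\Biggl(\sum_{0<k<pN}-\sum_{0<k<2pn}\Biggr)
  \chi(k)\,q^{\frac{kN}2-\frac{k^2}{4p}}
  =q^{pn(\ell+n)}H_\ell .
\]
For the last step replace $k$ by $2pn+k$ if $\ell\geq0$, and by $2pn-k$ if
$\ell<0$. As $H_\ell$ is odd in $\ell$, equation~\eqref{inverse} gives
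\[
  C_{n-1}=q^{n-\delta}\sum_{\ell=-n}^n
  \frac{(-1)^\ell q^{\ell^2/2+\ell}H_\ell}{(q)_{n-\ell}(q)_{n+\ell}}
  =\sum_wg_wq^{2nw-pn^2}\sum_{\ell=-n}^n
  \frac{(-1)^\ell q^{\ell^2/2+\ell(w-pn+1/2)}}{(q)_{n-\ell}(q)_{n+\ell}} .
\]
By~\eqref{finiteJTP} the inner sum is
\[
  \frac{(q^{w-pn+1})_n(q^{pn-w})_n}{(q)_{2n}}
  =(-1)^nq^{\binom n2-n(w-pn)}\qb{w-(p-1)n}{2n}. \qedhere
\]
\end{proof}

\section{Hecke-Type Formulae and Appell Functions}

\begin{proof}[Proof of Theorem~\ref{thm:Hecke}]
We follow the method of~\cite[Section~4]{HL}. The $q$-Gauss sum~\cite{GR}
gives, for $\ell\geq1$,
\[
  \sum_{n\geq\ell}\frac{q^n(xq)_{n-1}(q/x)_{n-1}}{(q)_{n-\ell}(q)_{n+\ell}}
  =\frac{(xq)_\infty(q/x)_\infty}{(q)_\infty^2}\,
  \frac{q^\ell}{(1-xq^\ell)(1-q^\ell/x)} .
\]
Insert~\eqref{inverse} in~\eqref{defU}, interchange the absolutely
convergent sums, and use
\[
  \frac{q^\ell(q^{\epsilon'\ell/2}-q^{-\epsilon'\ell/2})(1+x^{-1})^{\epsilon-1}}
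  {(1-xq^\ell)(1-q^\ell/x)}
  =\frac{q^{-(\epsilon-1)\ell/2}}{1-xq^{-\ell}}
  -\frac{q^{(\epsilon-1)\ell/2}}{1-xq^\ell}.
\]
With $\eta^3=q^{1/8}(q)_\infty^3$ the outcome is
\begin{equation}\label{Hecke2}
  (x^{-\epsilon/2}-x^{\epsilon/2})\,q^\delta\,U(-x;q)
  =\frac{\vartheta(z)}{\eta^3}\sum_{\ell\neq0}
  \frac{(-1)^\ell q^{\ell^2/2}(xq^\ell)^{(\epsilon-1)/2}}{1-xq^\ell}\,H_\ell .
\end{equation}
By~\eqref{HJ} this is the assertion.
\end{proof}

We now consider the Appell functions
\[
  A_m(u,z):=\frac12\sum_{j\in\Z}q^{mj^2}\e(mju)\,
  \frac{1+q^j\e(\frac{u-z}2)}{1-q^j\e(\frac{u-z}2)},
\]
which satisfy $A_m(-u,-z)=-A_m(u,z)$, and the combination
\begin{equation}\label{Psi}
  \Psi(u,z):=\frac{\vartheta(z)}{\vartheta(u)}
  \bigl(A_P(u,z)-A_P(-u,z)\bigr)-A_p(u,z)-A_p(-u,z).
\end{equation}
Subtracting Appell functions to remove poles, and then taking a theta
decomposition, is the technique of Zwegers~\cite[Chapter~3]{Zwe}.

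\begin{prop}\label{prop:Psi}
We have $\Psi(u,z)=\sum_{k\bmod2p}V_k(z)\,\theta_{p,k}(u)$ with entire
functions $V_k=V_{-k}$. If $0<k<p$ and $\epsilon\in\{1,2\}$ has the parity
of $k$, then
\begin{equation}\label{Vk}
  V_k(z)=\frac{\vartheta(z)}{\eta^3}\sum_{\ell\neq0}
  \frac{(-1)^\ell q^{\ell^2/2}(xq^\ell)^{(\epsilon-1)/2}}{1-xq^\ell}\,G_\ell(k).
\end{equation}
\end{prop}

\begin{proof}
Say that $f$ has level $m$ if $f(u+2)=f(u)$ and
$f(u+2\tau)=q^{-m}\e(-mu)f(u)$. The $\theta_{m,k}$ form a basis of the
entire functions of level $m$. An odd function of level $m$ vanishes at each
point of $\Z+\Z\tau$ at which it is regular.

In the variable $u$, the function $A_m(\pm u,z)$ has level $m$ and
$\vartheta$ has level $2$. So $\Psi$ is even and has level $p$. Its poles
are at most simple and lie on $u\in\Z+\Z\tau$ and $u\pm z\in2\Z+2\Z\tau$.
The former are cancelled by the zeros of the odd function
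$A_P(u,z)-A_P(-u,z)$. At $u=z$ the residues of the two parts
of~\eqref{Psi} cancel, and the remaining poles disappear by symmetry. Hence
$\Psi$ is entire in $(u,z)$, and the decomposition follows. From
$\Psi(u,-z)=-\Psi(u,z)$ and $\Psi(u+1,z+1)=\Psi(u,z)$ we see that $V_k$ is
odd and that $V_k(z+1)=(-1)^kV_k(z)$.

For $\ell\geq0$ we have
$\Psi(u,\ell\tau)=A_p(u,-\ell\tau)-A_p(u,\ell\tau)$. Replace $j$ by $j+\ell$
in the second series and put $w_j=q^{j+\ell/2}\e(u/2)$. Then
\[
  \Psi(u,\ell\tau)=\sum_{j\in\Z}q^{pj^2}\e(pju)\,
  \frac{(1+w_j)(1-w_j^{2p\ell})}{2(1-w_j)} .
\]
The fraction is a polynomial in $w_j$, and its term $w_j^r$ contributes
$q^{r\ell/2-r^2/4p}\theta_{p,r}(u)$. Therefore $V_k(\ell\tau)=G_\ell(k)$ for
$0<k<p$, and by oddness this holds for all $\ell\in\Z$. The right side
of~\eqref{Vk} has the same values, because
$\vartheta(h-\ell\tau)\sim2\pi\I h\,(-1)^\ell q^{-\ell^2/2}\eta^3$ as
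$h\to0$. It also has the same behavior under $z\mapsto z+1$. So the
difference $D(z)$ of the two sides, divided by $\vartheta(z)$, is entire of
period $2$.

Let $\im z\to\pm\infty$ through $(\Z+\frac12)v$, and compute $V_k$ as a
Fourier coefficient of $\Psi$ on the line $\im u=v/4$. There the fractions
in $A_m$ are uniformly bounded, and both $A_m(u,z)$ and $A_m(-u,z)$ tend to
$\mp\frac12\theta_{m,0}(u)$. Since $|\vartheta(z)|\to\infty$, we get
$V_k/\vartheta\to0$. The sum in~\eqref{Vk} also tends to $0$, by dominated
convergence; when $\epsilon=1$ and $x\to0$ we use that $G_\ell$ is odd in
$\ell$. The maximum principle gives $D/\vartheta=0$.
\end{proof}

For a function $\psi$ on $\Z/2p\Z$ we write
$V_\psi=\frac12\sum_k\psi(k)V_k$, and likewise $\theta_\psi$ and
$c_{l,\psi}$. By~\eqref{Hecke2} and~\eqref{Vk},
\begin{equation}\label{VU}
  V_\chi=V_{k_+}-V_{k_-}=(x^{-\epsilon/2}-x^{\epsilon/2})\,q^\delta\,U(-x;q).
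\end{equation}

\section{Modular Transformations}

Let $\gamma\in SL_2(\Z)$ have bottom row $(\gamma_1,\gamma_2)$, and put
$\mu=\gamma_1\tau+\gamma_2$. Classically, the column vector
$\boldsymbol\theta_m=(\theta_{m,k})_k$ satisfies
\begin{equation}\label{thetamod}
  \boldsymbol\theta_m(u/\mu;\gamma\tau)=\mu^{1/2}\,
  \e\Bigl(\frac{m\gamma_1u^2}{4\mu}\Bigr)\rho_m(\gamma)\,
  \boldsymbol\theta_m(u;\tau)
\end{equation}
with a unitary matrix $\rho_m(\gamma)$. For $\tau\mapsto\tau+1$ it is
diagonal with entries $\e(k^2/4m)$. For $\tau\mapsto-1/\tau$ the matrix
$\mu^{1/2}\rho_m$ has entries $\sqrt{-\I\tau/2m}\;\e(-kk'/2m)$.

We also need a result of Zwegers~\cite[Proposition~3.5]{Zwe}. The function
\[
  \widehat A_m(u,z):=A_m(u,z)-\sum_{k\bmod2m}R_{m,k}(z)\,\theta_{m,k}(u),
\]
which is $\tilde f^{(m)}_{z/2}(u/2)$ in his notation, satisfies
\begin{equation}\label{Zw}
  \widehat A_m(u/\mu,z/\mu;\gamma\tau)
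  =\mu\,\e\Bigl(\frac{m\gamma_1(u^2-z^2)}{4\mu}\Bigr)\widehat A_m(u,z;\tau).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:modular}]
Define $\widehat\Psi$ by putting $\widehat A$ for $A$ in~\eqref{Psi}.
By~\eqref{string}, $\widehat\Psi=\sum_k\widehat V_k(z)\theta_{p,k}(u)$ with
\begin{equation}\label{Vhat}
  \widehat V_k=V_k+R_{p,k}+R_{p,-k}-\vartheta\sum_{l\bmod2P}c_{l,k}R_{P,l}.
\end{equation}
Thus $\widehat U^{(a,b)}=\widehat V_\chi$ by~\eqref{VU}. Under $\gamma$ the
quotient $\vartheta(z)/\vartheta(u)$ acquires the factor
$\e(\gamma_1(z^2-u^2)/2\mu)$. So $\widehat\Psi$ satisfies~\eqref{Zw} with
$m=p$, and~\eqref{thetamod} shows that
$\widehat{\mathbf V}=(\widehat V_k)_k$ satisfies
\begin{equation}\label{Vmod}
  \widehat{\mathbf V}(z/\mu;\gamma\tau)=\mu^{1/2}\,
  \e\Bigl(-\frac{p\gamma_1z^2}{4\mu}\Bigr)\overline{\rho_p(\gamma)}\;
  \widehat{\mathbf V}(z;\tau).
\end{equation}
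From $\widehat\Psi(u+1,z+1)=\widehat\Psi(u,z)$ we obtain
$\widehat V_k(z+1)=(-1)^k\widehat V_k(z)$. Use this at the point
$(z/\tau;-1/\tau)$ and apply~\eqref{Vmod} to both sides. The result is
\begin{equation}\label{Vell}
  \widehat V_k(z+\tau)=q^{p/4}x^{p/2}\,\widehat V_{k+p}(z).
\end{equation}

It remains to pair these laws with $\chi$. We have
$\chi^{(a,b)}(k+p)=-\chi^{(s-a,b)}(k)$, and $\e(k^2/4p)$ is constant on the
support of $\chi$. Finally,
\begin{equation}\label{Fourier}
  \frac1{\sqrt{2p}}\sum_{k\bmod2p}\chi^{(a,b)}(k)\,\e\Bigl(\frac{kk'}{2p}\Bigr)
  =\sqrt{\frac8p}\,\sin\frac{\pi ak'}s\,\sin\frac{\pi bk'}t
  =\sum_{a',b'}S_{a,b}^{a',b'}\chi^{(a',b')}(k').
\end{equation}
Indeed, both sides of the last equality vanish if $s$ or $t$ divides $k'$.
Every other residue is of the form $\pm a't\pm b's$ for exactly two labels,
$(a',b')$ and $(s-a',t-b')$, and substitution gives the equality.
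\end{proof}

We record two by-products. The span of the $\chi^{(a,b)}$ is stable under
every $\rho_p(\gamma)$. Also, by~\eqref{string} and~\eqref{thetamod}, the
matrix $c=(c_{l,k})$ satisfies
\begin{equation}\label{cmod}
  c(\gamma\tau)\,\rho_p(\gamma)=\upsilon\,\mu^{-1/2}\rho_P(\gamma)\,c(\tau),
  \qquad|\upsilon|=1 .
\end{equation}

\section{Radial Limits}

The plan is to show that, near a root of unity, $\widehat U$ and the term
containing the string functions are both exponentially small. The remaining
term imitates a partial theta function, as in the work of Lawrence and
Zagier~\cite{LZ}. We start with two estimates.

The inequality $|\sgn w-E(w)|\leq\E^{-\pi w^2}$ gives, with $\nu=\im z/v$,
\begin{multline}\label{Rest}
  \Biggl|R_{m,k}(z)-\frac12\sum_{r\equiv k\ (2m)}
  \bigl(\sgn r-\sgn(r+m\nu)\bigr)q^{-\frac{r^2}{4m}}x^{-r/2}\Biggr|\\
  \leq|q|^{\frac{m\nu^2}4}\sum_{r\equiv k\ (2m)}|q|^{\frac{(r+m\nu)^2}{4m}} .
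\end{multline}
On the left only those $r$ between $0$ and $-m\nu$ occur, and for these
\begin{equation}\label{Rterm}
  \bigl|q^{-\frac{r^2}{4m}}x^{-r/2}\bigr|
  =|q|^{\frac{m\nu^2}4-\frac{(r+m\nu)^2}{4m}}\leq1 .
\end{equation}
In particular $R_{m,k}(z)=O(1/v)$ as $v\to0$ with $z$ bounded.

For the string functions note that $c_{-l,k}=-c_{l,k}$ and
$c_{l,-k}=c_{l,k}$.

\begin{prop}\label{prop:string}
Let $0<l<P$ and $0<k<p$. As $v\to\infty$ we have
$c_{l,k}=O(|q|^{\kappa(l,k)-1/8})$, where
\[
  \kappa(l,k):=\frac{l^2}{4P}-\frac{k^2}{4p}+\frac{\max(0,k+1-l)}2
  \;\geq\;\frac12\cdot\frac kp\Bigl(1-\frac kp\Bigr).
\]
\end{prop}

\begin{proof}
We have
\[
  \frac{\theta_{P,l}-\theta_{P,-l}}{\vartheta}
  =\frac{q^{\frac{l^2}{4P}-\frac18}}{(q)_\infty(xq)_\infty(q/x)_\infty}
  \sum_{j\in\Z}q^{Pj^2+lj}\,
  \frac{x^{l/2+Pj}-x^{-l/2-Pj}}{x^{1/2}-x^{-1/2}} .
\]
Since $|l+2Pj|\leq l+2(Pj^2+lj)$, each monomial
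$q^{l^2/4P-1/8+n}x^{k/2}$ on the right has $n\geq0$ and $|k|\leq l-1+2n$.
The coefficient of $x^{k/2}$ is $c_{l,k}\,q^{k^2/4p}$, which proves the
estimate. As a function of $l$, the number $\kappa(l,k)$ is least at
$l=k+1$, where it equals $\frac{p+2k(p-k)}{4pP}$. This is at least
$\frac{k(p-k)}{2p^2}$ because $4k(p-k)\leq p^2$.
\end{proof}

From now on let $\alpha=M/N$ in lowest terms, $\tau=\alpha+\I v$ and
$v\to0^+$. Choose $\gamma$ with bottom row $(N,-M)$. Then
$\tilde\tau=\gamma\tau$ has imaginary part $\tilde v=1/(N^2v)$, and we put
$\lambda=\E^{-2\pi\tilde v}$. Define
\begin{equation}\label{sigma}
  \psi:=\rho_p(\gamma)\chi,\qquad
  \sigma:=\min\{\|k/p\|:\psi(k)\neq0\},
\end{equation}
where $\|\cdot\|$ is the distance to the nearest integer. Being a
combination of the $\chi^{(a',b')}$, the function $\psi$ is even and
vanishes on the multiples of $s$ and of $t$. Hence
$\frac1p\leq\sigma<\frac12$. Let
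\[
  \Omega:=\{z\in\mathbb C:|\sin\pi Nz|<\sin\pi\sigma\}.
\]

\begin{prop}\label{prop:poles}
The function $\Theta_\alpha$ is odd, and its poles are exactly the points
$k/(pN)$ with $k\in\Z$ and $\psi(k)\neq0$. In particular it is holomorphic
on $\Omega$ and has a real pole on the boundary of $\Omega$.
\end{prop}

\begin{proof}
The sequence $f(k)=\chi(k)\e(-\alpha k^2/4p)$ is even, has period $2pN$, and
vanishes at $0$. So $\Theta_\alpha$ is odd and its poles are real. A real
$z$ is a pole if and only if $f(k)\e(kz/2)$ has nonzero mean value. By
Poisson summation this happens if and only if
$v^{1/2}|\theta_\chi(z;\tau)|$ has a nonzero limit. On the other
hand,~\eqref{thetamod} gives
\[
  2(Nv)^{1/2}\,|\theta_\chi(z;\tau)|
  =\Bigl|\sum_{k\in\Z}\overline{\psi(k)}\,\omega_k\,
  \lambda^{(k-pNz)^2/4p}\Bigr|,\qquad|\omega_k|=1 .
\]
This tends to $|\psi(pNz)|$ if $pNz\in\Z$, and to $0$ otherwise.
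\end{proof}

\begin{prop}\label{prop:asymp}
The expansion~\eqref{asymp} holds locally uniformly on $\Omega$.
\end{prop}

\begin{proof}
Call a quantity \emph{negligible} if on each compact subset of $\Omega$ it
is $O(\lambda^A)$ for some $A>0$. Write $Nz=j-\nu+\I\beta$ with $j\in\Z$,
$\beta\in\mathbb R$ and $-\frac12\leq\nu\leq\frac12$. On $\Omega$ we have
$\sin^2\pi\nu+\sinh^2\pi\beta<\sin^2\pi\sigma$. Hence $|\nu|<\sigma$ and
\[
  \pi^2\beta^2<\int_{|\nu|}^\sigma\pi\sin2\pi w\,dw
  \leq\pi^2\int_{|\nu|}^\sigma(1-2w)\,dw,
\]
that is,
\begin{equation}\label{lemn}
  |\nu|-\nu^2+\beta^2<\sigma-\sigma^2 .
\end{equation}
The point $z'=z/(\I Nv)+j\tilde\tau$ has $\im z'=\nu\tilde v$. Put
$\psi'(k)=\psi(k+jp)$. From~\eqref{Vmod} and~\eqref{Vell}, and from the
corresponding laws for $\vartheta$, we get
\begin{align}
  |\widehat V_\chi(z;\tau)|&=(Nv)^{-1/2}\lambda^{p(\beta^2-\nu^2)/4}\,
  |\widehat V_{\psi'}(z';\tilde\tau)|,\label{move1}\\
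  |\vartheta(z;\tau)|&=(Nv)^{-1/2}\lambda^{(\nu^2-\beta^2)/2}\,
  |\vartheta(z';\tilde\tau)|,\qquad
  \vartheta(z';\tilde\tau)=O(\lambda^{1/8-|\nu|/2}).\label{move2}
\end{align}

We first show that $\widehat V_\chi(z;\tau)$ is negligible.
By~\eqref{move1} it suffices to treat
$\lambda^{-p\nu^2/4}\widehat V_k(z';\tilde\tau)$ for
$p\sigma\leq k\leq p-p\sigma$, and we take the terms of~\eqref{Vhat} in
turn. All exponents in~\eqref{defG} are at least $k^2/4p$, so~\eqref{Vk}
gives $V_k=O(\lambda^{k^2/4p})$. This is enough, since $k>p|\nu|$. For
$R_{p,\pm k}$ every $r$ has $|r|\geq p\sigma>p|\nu|$. Thus the finite sum
in~\eqref{Rest} is empty, and $\lambda^{-p\nu^2/4}R_{p,\pm k}$ is
negligible. For the last term let $0<l<P$. By~\eqref{Rest},
\eqref{Rterm}, \eqref{move2} and Proposition~\ref{prop:string}, we have
$\lambda^{-p\nu^2/4}\vartheta\,c_{l,k}R_{P,\pm l}=O(\lambda^K)$ with
\[
  K=\kappa(l,k)-\frac{|\nu|-\nu^2}2-\frac{\max(0,P|\nu|-l)^2}{4P}.
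\]
If $l\geq P|\nu|$, then $2K\geq(\sigma-\sigma^2)-(|\nu|-\nu^2)>0$. If
$l<P|\nu|$, put $h=k-p|\nu|$. Then $0<h<p$ and $k+1-l>h$, so that
\[
  K=\frac{(k+1-l)(1-|\nu|)}2-\frac{h^2}{4p}\geq\frac h4-\frac{h^2}{4p}>0 .
\]
These lower bounds are uniform on compact subsets of $\Omega$.

Next,~\eqref{cmod} and Proposition~\ref{prop:string} give
$c_{l,\chi}(\tau)=O(\lambda^{(\sigma-\sigma^2)/2-1/8})$.
By~\eqref{move2} and~\eqref{lemn}, the product
$\vartheta(z;\tau)\,c_{l,\chi}(\tau)$ is negligible. Since
$R_{P,l}(z;\tau)=O(1/v)$, we conclude from~\eqref{Vhat} that
\[
  V_\chi(z;\tau)=-\sum_{k\bmod2p}\chi(k)R_{p,k}(z;\tau)
  +\text{a negligible term}.
\]
In particular $V_\chi=O(1/v)$ locally uniformly on $\Omega$.

Suppose now that $z$ stays in a compact subset of $\Omega\cap\{\im z>0\}$.
By~\eqref{Rest}, up to an exponentially small error $V_\chi$ equals
\[
  \sum_{0<k<p\im z/v}\chi(k)\,\e\Bigl(-\frac{\alpha k^2}{4p}\Bigr)
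  \E^{\pi vk^2/2p}\,x^{k/2}.
\]
In this range $\E^{\pi vk^2/2p}\leq|x|^{-k/4}$. We may therefore apply
Taylor's formula to the exponential term by term, which
gives~\eqref{asymp}. By oddness~\eqref{asymp} also holds for $\im z<0$.

Finally take a closed disc in $\Omega$ centered at a real point, and let
$Z_J$ be the remainder in~\eqref{asymp} after $J$ terms. It is holomorphic
by Proposition~\ref{prop:poles}. It is $O(1/v)$ on the boundary circle and
$O(v^J)$ on the top quarter of that circle. As $\log|Z_J|$ is subharmonic,
$Z_J=O(v^{AJ-1})$ on the concentric disc of half the radius, with an
absolute constant $A>0$. Choose $J'\geq J$ with $AJ'-1\geq J$. Then
$Z_J=Z_{J'}+O(v^J)=O(v^J)$ on the smaller disc.
\end{proof}

The converse statement at $\zeta=1$ rests on a positivity property.

\begin{prop}\label{prop:positive}
For every label and all $n\geq0$, we have $C_n(q)>0$ when $0<q<1$.
\end{prop}

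\begin{proof}
Let $\tau=\I v$ and $w=\e(\xi)$ with $0<\xi<\frac12$. By~\eqref{inverse} and
Parseval's identity, it is enough to show that the two sine series
$\sum_{\ell=1}^nB_{n,\ell}\sin2\pi\ell\xi$ and
$\sum_{\ell\geq1}H_\ell\sin2\pi\ell\xi$ are positive. Taking the difference
of~\eqref{finiteJTP} at $q^{\pm\epsilon'/2}w$, we find that the first is
\[
  q^{(1-\epsilon')/2}\,\frac{1-q^{\epsilon'n}}{(q)_{2n}}\,
  \bigl|(q^{\epsilon/2}w)_{n-1}\bigr|^2\sin2\pi\xi>0 .
\]

For the second put $Q=q^p$, $A=wq^{k/2}$ and $B=wq^{-k/2}$. Write $r=k+2pj$
and $\ell=i+j$ in~\eqref{defG} and sum over $j$. Kronecker's identity, a
case of the ${}_1\psi_1$ summation~\cite{GR}, then gives
\[
  q^{\frac{k^2}{4p}}\sum_{\ell\in\Z}G_\ell(k)w^\ell
  =\sum_{i\in\Z}\frac{A^i}{1-BQ^i}
  =\frac{(Q,Q,AB,Q/AB;Q)_\infty}{(A,Q/A,B,Q/B;Q)_\infty}.
\]
Since $1/B=\overline A$, this may be written as
\[
  \sum_{\ell\geq1}G_\ell(k)\sin2\pi\ell\xi
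  =\frac{Q^{1/4}(Q;Q)_\infty^4\,|(Qw^2;Q)_\infty|^2\sin2\pi\xi}
  {q^{k^2/4p}\,|\vartheta(\xi+k\tau/2;p\tau)|^2}.
\]
By the modular transformation of $\vartheta$, the denominator equals
$|\vartheta(\frac k{2p}-\frac{\I\xi}{pv};\frac{\I}{pv})|^2$ up to a positive
factor independent of $k$. Up to another such factor this is a product of
terms $|1-r\,\e(k/2p)|^2$, with $r>0$ independent of $k$. Each of them
increases strictly on $0<k<p$. Since $k_+<k_-$, the second series is
positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radial}]
Put $X=x+x^{-1}$ and $f_v(X)=U(-x;q)$. Let
\[
  \omega_n(X)=\prod_{j=1}^n(X-q^j-q^{-j}),\qquad
  Y(X)=\prod_{j=1}^N(X-\zeta^j-\zeta^{-j})=-4\sin^2\pi Nz,
\]
so that $(xq)_n(q/x)_n=(-1)^nq^{n(n+1)/2}\omega_n(X)$. The image of $\Omega$
is the set $|Y|<\varrho$, where $\varrho=4\sin^2\pi\sigma$. By
Proposition~\ref{prop:asymp} and the maximum principle, $f_v$ converges
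there, locally uniformly, to the holomorphic function
\[
  f_0(X)=\frac{\e(-\alpha\delta)\,\Theta_\alpha(z)}
  {x^{-\epsilon/2}-x^{\epsilon/2}} .
\]
Let $\Gamma$ be the contour $|Y|=\varrho'$ with $0<\varrho'<\varrho$. For
fixed $n$ and small $v$ it encloses the zeros of $\omega_{n+1}$. Hermite's
formulae for a Newton series give, for $X$ inside $\Gamma$,
\begin{gather}
  (-1)^nq^{n(n+1)/2}C_n(q)
  =\frac1{2\pi\I}\int_\Gamma\frac{f_v(\xi)}{\omega_{n+1}(\xi)}\,d\xi,
  \label{Hermite1}\\
  f_v(X)-\sum_{j<n}C_j(q)(xq)_j(q/x)_j
  =\frac1{2\pi\I}\int_\Gamma\frac{\omega_n(X)}{\omega_n(\xi)}\,
  \frac{f_v(\xi)}{\xi-X}\,d\xi .
  \label{Hermite2}
\end{gather}

By~\eqref{Hermite1}, $C_n$ has no pole at $\zeta$. As $\zeta$ is arbitrary,
Section~2 and Gauss's lemma show that $C_n\in\Z[q^{\pm1}]$. Letting $v\to0$,
we see that~\eqref{Hermite2} also holds at $q=\zeta$. There
$\omega_{n+N}=Y\omega_n$, so the right side tends to $0$ as $n\to\infty$.
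Thus $U(-x;\zeta)$ converges to $f_0(X)$ whenever $|Y(X)|<\varrho$.

Suppose that the series converged at a point with $|Y|\geq\varrho$. Then
$C_n(\zeta)=o(\varrho^{-n/N})$, and so $f_0=o(1/(\varrho-|Y|))$ as
$|Y|\to\varrho$ from below. Let $z\in\Omega$ tend along the real axis to the
boundary pole $z_0$ of Proposition~\ref{prop:poles}. Because
$0<\sigma<\frac12$, the number $\varrho-|Y|$ is comparable to $|z-z_0|$, and
we have a contradiction. This proves (i) and (ii).

For $\alpha=0$, equation~\eqref{Fourier} with $k'=1$ shows that
$\psi(1)\neq0$, so $\sigma=1/p$. If $|x|=1$ and $0<q<1$, then
$U(-x;q)=\sum_nC_n(q)\,|(xq)_n|^2$ has positive terms by
Proposition~\ref{prop:positive}. Fatou's lemma gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Let $\zeta$ have order $N$. By~\eqref{state} and~\eqref{defJ},
\[
  F_{s,t}(\zeta^{-1})=J_N(T_{(s,t)};\zeta^{-1})=J_N(T^*_{(s,t)};\zeta)
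  =U_{s,t}(-1;\zeta).
\]
The limit is the case $z=0$ of Theorem~\ref{thm:radial}. At $X=2$ the right
side of~\eqref{Hermite2} is $O(v^{2\lfloor n/N\rfloor})$. Hence the
asymptotic expansion of $U_{s,t}(-1;q)$ is the Taylor series at $\zeta$ of
$\sum_nC_n(q)(q)_n^2$, regarded as an element of the Habiro ring
$\varprojlim\Z[q]/((q)_n)$. By Proposition~\ref{prop:state},
$F_{s,t}(q^{-1})$ lies in the same ring. An element of this ring is
determined by its values at all roots of unity~\cite[Theorem~6.2]{Hab04}, so
the two elements are equal.
\end{proof}

\section{Concluding Remarks}

We have attached a vector of $U$-functions to each torus knot, found its
Hecke-type expansion and its transformation law, and shown that its values
at roots of unity are boundary values. Two problems remain open.

The first is positivity. For $s=2$ the formulae of~\cite{HL} show that the
$C_n(q)$ have nonnegative coefficients. We expect this for all $s$, $t$ and
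all labels, but we have proved only the weaker
Proposition~\ref{prop:positive}. A formula without signs in place of
Theorem~\ref{thm:coeff}, valid for every label, would settle it.

The second is the behavior of $U(-x;q)$ near $\zeta$ when the series
$U(-x;\zeta)$ diverges. Theorem~\ref{thm:radial} describes it only for
$\zeta=1$ and $|x|=1$. In general several terms of~\eqref{Vhat} can grow,
and one has to control the cancellation between them.

\appendix
\section{Example: $(s,t)=(3,4)$}

The labels $(a,b)$ and $(s-a,t-b)$ give the same function, so there are
three components.
\[
\begin{array}{c|c|c|c|l}
  (a,b)&(k_+,k_-)&\epsilon&C_0&C_1\\ \hline
  (2,1)&(5,11)&1&1&q+q^2+q^3+q^4+q^5\\
  (1,1)&(1,7)&1&1+q&q+q^2+q^3+q^4+q^5+q^7\\
  (1,2)&(2,10)&2&1&q+q^2+q^4+q^5
\end{array}
\]
The first row belongs to the knot $T^*_{(3,4)}$. For it,
\begin{gather*}
  C_2=q^2+q^3+2q^4+2q^5+3q^6+2q^7+2q^8+2q^9+2q^{10}+q^{11}+q^{12}+q^{14},\\
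  U_{3,4}(x;q)=1+q+(x+2+x^{-1})q^2+(2x+4+2x^{-1})q^3+\cdots .
\end{gather*}
At both $\zeta=1$ and $\zeta=-1$ we have $\sigma=1/12$, and the radial
limits are
\begin{align*}
  \lim_{q\to1}U_{3,4}(-x;q)&=\frac1{x^3-x^2+1-x^{-2}+x^{-3}},
  &&|x-2+x^{-1}|<2-\sqrt3,\\
  \lim_{q\to-1}U_{3,4}(-x;q)&=-\frac{x+1+x^{-1}}{x^4-1+x^{-4}},
  &&|x^2-2+x^{-2}|<2-\sqrt3 .
\end{align*}
At $x=1$ they give $F_{3,4}(1)=1$ and $F_{3,4}(-1)=-3$.

\end{document}
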